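\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rev}{\rightleftharpoons}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{A Converse of the Deficiency-Zero Theorem\\ for Mass-Action Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every mass-action system has exactly one of the following two properties. Either it has a Lyapunov function that is linear or of Horn--Jackson type, or it can be made to oscillate stably, and to approximate any prescribed return map on an attractor, by adding reversible binding reactions that create no new stoichiometric cycle. A finite test decides whether a network has the first property for all rate constants. The networks that pass form the largest class that contains the deficiency-zero networks, is closed under independent unions, and admits no positive periodic orbit.
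\end{abstract}

\section{Introduction}

Reaction network theory seeks properties of a network that control its mass-action dynamics for all rate constants. The model result is the Deficiency-Zero Theorem of Feinberg, Horn, and Jackson \cite{feinberg87,horn72,hj72}. For a network of deficiency zero it excludes positive periodic orbits and, under weak reversibility, it provides a unique and asymptotically stable steady state in each positive stoichiometric class.

Some of this survives for all weakly reversible networks. Building on \cite{dfjn}, Boros \cite{boros19} proved that each positive stoichiometric class contains a steady state. The recent preprints \cite{oai1,oai2} establish boundedness, persistence, and permanence; for an earlier approach to persistence, see \cite{craciun15}. Stability does not survive. Already in deficiency one there are unstable steady states \cite{feinberg95} and limit cycles \cite{bh21,bh22}. On the other hand, many systems of positive deficiency have the same differential equation as a complex balanced system, and so they inherit the Lyapunov function of Horn and Jackson \cite{bchjr,bcs,cjy20}. Such systems are called disguised toric. This raises the question of how far the stability assertion of the Deficiency-Zero Theorem can be extended.

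We answer it for criteria that share a basic feature of deficiency zero, namely, that they are preserved when two stoichiometrically independent networks are put together. Horn \cite{horn72} showed that deficiency zero is necessary for complex balancing to hold for all rate constants. Our converse is dynamical: whenever the classical Lyapunov functions fail, we construct an oscillation.

More precisely, take an arbitrary mass-action system and keep its reactions and rate constants. Add reversible binding reactions $\mathsf U+\mathsf V\rev\mathsf W$ that are stoichiometrically independent of each other and of the given network. By themselves these reactions are detailed balanced for all rate constants, and they leave the deficiency unchanged. We prove that either the given system has a linear or a Horn--Jackson Lyapunov function, which then passes to all such extensions, or the extensions exhibit stable limit cycles, chaotic attractors, and a dense set of return maps (Theorem~\ref{thm:system}). We also determine the networks that are in the first case for all rate constants (Theorem~\ref{thm:network}). Among weakly reversible networks, these are exactly the ones that are always disguised toric. The existence theorem of \cite{boros19} is one of the ingredients.

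We are not aware of an earlier characterisation of this kind, but several ideas have precedents. Banaji \cite{banaji} showed that adding independent reversible reactions with new species preserves an existing oscillation. Prescribed dynamics have been obtained by designing the entire network \cite{ek,plesa}, whereas here all stoichiometric cycles are given in advance. The description of disguised toric systems by fluxes is from \cite{bchjr,cjy20}, and the use of extreme fluxes goes back to Clarke \cite{clarke}. Feinberg and Lavine \cite{fl} derived the Clausius inequality from the Kelvin--Planck principle by the Hahn--Banach Theorem, and Lemma~\ref{lem:cycle} is in their spirit. For linear input-output systems, stability under all passive loads is known to be equivalent to passivity \cite{ch}.

The extensions we construct are large and have widely separated time scales, and we give no bound on their size. Our results do not decide whether a network oscillates when nothing is added to it.

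Sections~\ref{sec:not} and~\ref{sec:mas} fix the terminology, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} reduces them to a single construction, which we discuss in Section~\ref{sec:med}. We carry it out in an idealised model, for a periodic orbit in Section~\ref{sec:point} and in general in Section~\ref{sec:general}. Section~\ref{sec:binding} converts the model into binding reactions. The appendices contain two tools from invariant manifold theory, the proof of a topological lemma, and a diagram of the implications.

\section{Notations}\label{sec:not}

We write $\R_+$ for the open half-line $(0,\infty)$, $\ip{\cdot}{\cdot}$ for the Euclidean scalar product, and $\mathbf 1$ for a vector of ones.

Logarithms and exponentials of vectors are taken entrywise, and $x^y=\prod_i x_i^{y_i}$.

For $\nu\in\Z^n$, the vectors $\nu^+$ and $\nu^-$ are its positive and negative parts, so that $\nu=\nu^+-\nu^-$.

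When new species are introduced, vectors are padded with zeros without change of notation.

Smooth means $C^\infty$. A closed manifold is smooth, nonempty, compact, and without boundary. It may be disconnected or of dimension zero. Periodic orbits are nonconstant.

\section{Mass-action systems}\label{sec:mas}

A \emph{reaction network} $\cN$ on $n$ species is a finite set of \emph{reactions} $r\colon y_r\to y_r'$ between distinct \emph{complexes} $y_r,y_r'\in\Z^n_{\geq0}$. The \emph{reaction vectors} $\gamma_r=y_r'-y_r$ span the \emph{stoichiometric subspace} $S$. The network is \emph{weakly reversible} if each reaction lies on a directed cycle. Its \emph{deficiency} is the number of complexes, minus the number of connected components, minus $\dim S$. The union of two networks is \emph{independent} if their stoichiometric subspaces meet only in $0$.

For a vector $v=(v_r)$ and a complex $y$, put $w_y(v)=\sum_{r\colon y_r=y}v_r\gamma_r$. Positive rate constants $\kappa=(\kappa_r)$ define the \emph{mass-action system} $(\cN,\kappa)$, that is,
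\begin{equation}\label{eq:ode}
\dot x=f(x)=\sum_r\kappa_rx^{y_r}\gamma_r=\sum_yx^yw_y(\kappa),\qquad x\in\R^n_+.
\end{equation}
The values of $f$, or equivalently the vectors $w_y(\kappa)$, span the \emph{kinetic subspace} $K\subseteq S$. The intersections of the cosets of $K$ with $\R^n_+$ are invariant. We call them \emph{classes}, and stability is always meant relative to a class. For weakly reversible networks $K=S$ by \cite{fh77}, so the classes are the usual positive stoichiometric classes.

\begin{theorem}[Boros \cite{boros19}]\label{thm:boros}
A weakly reversible mass-action system has a steady state in every class.
\end{theorem}

The system is \emph{complex balanced} at $x^*\in\R^n_+$ if, at each complex, the incoming and the outgoing rates $\kappa_r(x^*)^{y_r}$ have the same sum. It is \emph{disguised toric} if $f$ is also the vector field of some complex balanced system, where $f\equiv0$ is allowed. In this case, by \cite{hj72}, each class contains exactly one steady state, and
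\begin{equation}\label{eq:hj}
\ip{\log x-\log x^*}{f(x)}\leq0\quad\text{on }\R^n_+,\text{ with equality only if }f(x)=0.
\end{equation}

The \emph{flux cone} is $\cF=\{v\geq0\mid\sum_rv_r\gamma_r=0\}$. The network is \emph{consistent} if $\cF$ contains a strictly positive vector, as is the case under weak reversibility. An \emph{elementary mode} is a nonzero $v\in\cF$ with inclusion-minimal support. Up to scaling there are finitely many of these, and they generate $\cF$. The reaction vectors in the support of an elementary mode satisfy, up to scaling, only one linear relation.

\section{Main results}\label{sec:main}

For $v\in\cF$, let $Y(v)=\{y\mid w_y(v)\neq0\}$. We call an elementary mode $v$ \emph{simplicial} if $Y(v)$ is empty or affinely independent and, for each $y\in Y(v)$, the vector $w_y(v)$ is a nonnegative combination of the vectors $y'-y$ with $y'\in Y(v)$. In words, the reactant complexes span a simplex and the net reaction vectors point into it. A network is \emph{tame} if it is inconsistent or all its elementary modes are simplicial. This can be checked by finitely many computations in linear algebra.

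A \emph{binding extension} of $\cN$ is obtained by adding finitely many reversible reactions $\mathsf U+\mathsf V\rev\mathsf W$ such that
\begin{itemize}
\item the species $\mathsf U$ and $\mathsf W$ do not occur in $\cN$, and
\item the vectors $\mathsf W-\mathsf U-\mathsf V$ are linearly independent modulo $S$.
\end{itemize}
The added reactions form a reversible network of deficiency zero, whose union with $\cN$ is independent. If $S'$ is their stoichiometric subspace, the extension has kinetic subspace $K\oplus S'$, because the two networks share no complex. In a binding extension of a system $(\cN,\kappa)$, the reactions of $\cN$ keep their rate constants.

Next we specify the dynamics we are after. Let $k\geq1$, and let $\cM$ be a compact $C^k$ submanifold without boundary that is invariant under a flow $\Phi_t$. It is \emph{$k$-attracting} if there are $C>0$, $b\geq0$, and $a>kb$ such that, for $t\geq0$, the map induced by $D\Phi_t$ on the normal (quotient) bundle of $\cM$ has norm at most $Ce^{-at}$, while $D\Phi_{-t}$ has norm at most $Ce^{bt}$ on $T\cM$. Such a manifold is asymptotically stable.

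Let $M$ be a closed manifold and $\cU$ a nonempty open set in the space of $C^k$ diffeomorphisms of $M$. A flow \emph{realises} $\cU$ if it has a $k$-attracting manifold with a global cross-section, cut out by a smooth hypersurface transversal to the flow, whose first return map is $C^k$ conjugate to an element of $\cU$. A mass-action system is \emph{universal} if, for all $k$, $M$, and $\cU$, some binding extension realises $\cU$ in one of its classes.

For example, if $M$ is finite and $\cU=\{\mathrm{id}\}$, we obtain any number of coexisting linearly stable periodic orbits. If $\cU$ is a small neighbourhood of a hyperbolic automorphism of a torus, we obtain a hyperbolic chaotic attractor.

\begin{theorem}\label{thm:network}
The following statements hold.
\begin{enumerate}[(i)]
\item Networks of deficiency zero are tame, and so are independent unions of tame networks.
\item If $\cN$ is tame then, for each $\kappa$, either $(\cN,\kappa)$ is disguised toric or no solution stays in a compact subset of $\R^n_+$ for all $t\geq0$. In both cases there is no periodic orbit in $\R^n_+$.
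\item If $\cN$ is not tame then $(\cN,\kappa)$ is universal for some $\kappa$.
\end{enumerate}
Consequently, the tame networks form the largest class that contains the networks of deficiency zero, is closed under independent unions, and admits no positive periodic orbit.
\end{theorem}

Behind this stands a dichotomy for fixed rate constants. Call $(\cN,\kappa)$ \emph{passive} if there are $\lambda\geq0$ and $p\in K$, not both zero, with
\begin{equation}\label{eq:passive}
\ip{\lambda\log x-p}{f(x)}\leq0\quad\text{for all }x\in\R^n_+.
\end{equation}
This says that
\[
L(x)=\lambda\sum_i(x_i\log x_i-x_i)-\ip px
\]
does not increase along solutions. The function $L$ is linear if $\lambda=0$, and it is a multiple of a Horn--Jackson function if $\lambda>0$.

\begin{theorem}\label{thm:system}
Let $(\cN,\kappa)$ be an arbitrary mass-action system.
\begin{enumerate}[(i)]
\item If it is passive then all its binding extensions are passive, and none of them has an asymptotically stable periodic orbit.
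\item If it is not passive then it is universal.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:wr}
For a weakly reversible network $\cN$, the following are equivalent.
\begin{enumerate}[(a)]
\item All elementary modes of $\cN$ are simplicial.
\item The system $(\cN,\kappa)$ is disguised toric for all $\kappa$.
\item No binding extension of $\cN$ has a linearly stable positive periodic orbit, for any rate constants.
\item For all binding extensions of $\cN$ and all rate constants, each positive stoichiometric class has a globally attracting steady state.
\end{enumerate}
\end{corollary}

The implication from (a) to (d) uses the theorem of the preprint \cite{oai1} that each positive solution of a weakly reversible mass-action system stays in a compact subset of $\R^n_+$ for $t\geq0$. Nothing else in this paper depends on that result.

Here is an example on each side. The stars $\{y_0\rev y_i\mid i=1,\ldots,m\}$ can have any deficiency, and they are tame (compare \cite{cjy22}). Indeed, in an elementary mode, the complexes $y_i\neq y_0$ of $Y(v)$ are either affinely independent together with $y_0$, or they span a simplex that contains $y_0$. On the other side, consider
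\[
\mathsf A\underset{\kappa_2}{\overset{\kappa_1}{\rev}}\mathsf B,\qquad
\mathsf A+\mathsf Z\underset{\kappa_4}{\overset{\kappa_3}{\rev}}\mathsf B+\mathsf Z.
\]
In each class this is a stable linear equation in one variable. The sign of $\dot x_{\mathsf B}$ changes where $x_{\mathsf B}/x_{\mathsf A}=(\kappa_1+\kappa_3x_{\mathsf Z})/(\kappa_2+\kappa_4x_{\mathsf Z})$, and \eqref{eq:passive} can hold only if this ratio is independent of $x_{\mathsf Z}$. Hence the system is universal whenever $\kappa_1\kappa_4\neq\kappa_2\kappa_3$, however small the difference.

\section{Preliminary steps towards proving the main results}\label{sec:prelim}

Here we reduce all the results to Theorem~\ref{thm:system}~(ii). We begin with two lemmata on elementary modes.

\begin{lemma}\label{lem:balanced}
Suppose that all elementary modes are simplicial, and let $v\in\cF$. Then there are numbers $\pi_{yy'}\geq0$, indexed by pairs of distinct complexes, such that for each $y$
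\[
w_y(v)=\sum_{y'}\pi_{yy'}(y'-y)\quad\text{and}\quad\sum_{y'}\pi_{yy'}=\sum_{y'}\pi_{y'y}.
\]
\end{lemma}
\begin{proof}
Both identities are additive, so we may assume that $v$ is an elementary mode. By definition, the first identity holds with some $\pi\geq0$ supported on $Y(v)\times Y(v)$. Then
\[
0=\sum_yw_y(v)=\sum_{y\in Y(v)}\Big(\sum_{y'}\pi_{y'y}-\sum_{y'}\pi_{yy'}\Big)y.
\]
The coefficients on the right add up to zero, so they vanish by affine independence.
\end{proof}

For $v\in\cF$ and $z\in\R^n$, let $g_v(z)=\sum_ye^{\ip yz}\ip{w_y(v)}z$.

\begin{lemma}\label{lem:simplicial}
If $v$ is an elementary mode and $g_v\leq0$ on $\R^n$ then $v$ is simplicial.
\end{lemma}
\begin{proof}
Write $Y=Y(v)$ and $w_y=w_y(v)$, and assume $Y\neq\emptyset$. A linear relation among the $w_y$, $y\in Y$, gives one among the reaction vectors in the support of $v$. It is therefore a multiple of $\sum_{y\in Y}w_y=0$, and the $w_y$ span a space of dimension $|Y|-1$.

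Let $\Delta=\spn\{y'-y\mid y,y'\in Y\}$ and $\xi\in\Delta^\perp$. For all $z\in\R^n$ and $t\in\R$, the number $g_v(z+t\xi)$ is a positive multiple of
\[
g_v(z)+t\sum_{y\in Y}e^{\ip yz}\ip{w_y}\xi.
\]
So the last sum vanishes for all $z$. Distinct exponentials are linearly independent, hence $\ip{w_y}\xi=0$ for each $y$. Thus all $w_y$ lie in $\Delta$, which forces $\dim\Delta=|Y|-1$. This means that $Y$ is affinely independent.

Fix $y\in Y$ and write $w_y=\sum_{y'\in Y\setminus\{y\}}\pi_{yy'}(y'-y)$. Given arbitrary negative numbers $t_{y'}$, there is a $z$ with $\ip{y'-y}z=t_{y'}$ for all $y'\in Y\setminus\{y\}$. Then
\[
\sum_{y'}\pi_{yy'}t_{y'}=\ip{w_y}z=\lim_{\tau\to\infty}\tau^{-1}e^{-\tau\ip yz}g_v(\tau z)\leq0.
\]
It follows that all $\pi_{yy'}$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network} (i) and (ii)]
Deficiency zero means that a linear relation among the complexes is trivial whenever its coefficients add up to zero on each connected component. In that case every $v\in\cF$ is a circulation on the reaction graph, so the elementary modes are the constant flows along simple directed cycles. The complexes of such a cycle are affinely independent, so the modes are simplicial.

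The flux cone of an independent union is the product of the two flux cones. So the union is inconsistent if one of the parts is, and each of its elementary modes is an elementary mode of one of the parts. This proves (i).

Now let $\cN$ be tame, and suppose that a solution stays in a compact set $\Omega\subseteq\R^n_+$. The vectors $(x(t)-x(0))/t$ lie in the compact convex hull of $f(\Omega)$ and tend to $0$. Hence $\sum_it_if(x^{(i)})=0$ for some finite convex combination. Put $\mu_y=\sum_it_i(x^{(i)})^y$ and $v_r=\kappa_r\mu_{y_r}$. Then $v$ is a strictly positive element of $\cF$, so $\cN$ is consistent and Lemma~\ref{lem:balanced} applies. As $w_y(v)=\mu_yw_y(\kappa)$, we get
\begin{equation}\label{eq:real}
f(x)=\sum_{y,y'}\frac{\pi_{yy'}}{\mu_y}\,x^y(y'-y).
\end{equation}
The support of a circulation is a union of directed cycles. So either $f\equiv0$, or \eqref{eq:real} represents $f$ by a weakly reversible system. By Theorem~\ref{thm:boros}, $f$ has a zero $x^*\in\R^n_+$. Repeat the argument with the single point $x^*$ in place of the $x^{(i)}$. Now $\mu_y=(x^*)^y$, and \eqref{eq:real} is complex balanced at $x^*$. Periodic orbits are then excluded by \eqref{eq:hj}.
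\end{proof}

The next lemma shows that Theorem~\ref{thm:network}~(iii) follows from Theorem~\ref{thm:system}~(ii).

\begin{lemma}\label{lem:active}
If $\cN$ is not tame then $(\cN,\kappa)$ fails to be passive for some $\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:simplicial}, there are $v\in\cF$ and $z_0\in\R^n$ with $g_v(z_0)>0$. Since $\cN$ is consistent, we may perturb $v$ to make it strictly positive. For a nonzero finite positive measure $\mu$ on $\R^n$ with compact support, put $\mu_y=\int e^{\ip yz}\,d\mu$ and $\kappa_r=v_r/\mu_{y_r}$. For these rate constants,
\[
\int f(e^z)\,d\mu=0\quad\text{and}\quad\int\ip z{f(e^z)}\,d\mu=\sum_y\frac1{\mu_y}\int e^{\ip yz}\ip{w_y(v)}z\,d\mu.
\]
If $\mu$ has mass $1$ at $0$ and mass $t$ at $z_0$, the last expression equals $tg_v(z_0)+O(t^2)$, which is positive for small $t>0$. It stays positive if we add to $\mu$ a small multiple of the Lebesgue measure on the unit ball. Fix such a $\mu$ and the corresponding $\kappa$.

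Suppose that \eqref{eq:passive} holds. Integration against $\mu$ gives $\lambda=0$. Then $\ip p{f(e^z)}$ is nonnegative and has integral zero, so it vanishes on the unit ball, and by analyticity everywhere. Thus $p\in K\cap K^\perp=\{0\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system} (i)]
Let the added reactions be $y_j\rev y_j'$, with forward and backward rate constants $\kappa_j^+$ and $\kappa_j^-$, and let $\gamma_j=y_j'-y_j$. By independence, there is a $\tilde p\in K\oplus S'$ with $\tilde p-p\perp K$ and $\ip{\tilde p}{\gamma_j}=\lambda\log(\kappa_j^+/\kappa_j^-)$ for all $j$. Clearly $(\lambda,\tilde p)\neq(0,0)$. With $\tilde p$ in place of $p$, the contribution of $\cN$ to \eqref{eq:passive} is unchanged, and the $j$th added pair contributes
\[
\lambda\big(\log(\kappa_j^-x^{y_j'})-\log(\kappa_j^+x^{y_j})\big)\big(\kappa_j^+x^{y_j}-\kappa_j^-x^{y_j'}\big)\leq0.
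\]
So the extension is passive.

On a class of positive dimension, the function $L$ of a passive system is strictly convex, or linear and nonconstant. So it has at most one local minimiser there. It is constant on any periodic orbit. Hence there are points of the class arbitrarily close to the orbit where $L$ is smaller than on the orbit, and their solutions cannot converge to the orbit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wr}, given Theorem~\ref{thm:network}]
As $\cN$ is consistent, (a) means that it is tame. Assume (a). Then $\cN$ and its binding extensions are tame and weakly reversible. By Theorems~\ref{thm:boros} and~\ref{thm:network}~(ii), they are disguised toric for all rate constants, which gives (b) and (c). Statement (d) follows from \cite{oai1}, \eqref{eq:hj}, and LaSalle's invariance principle. Conversely, (d) implies (c), and (c) implies (a) by Theorem~\ref{thm:network}~(iii). Finally, disguised toric systems are passive by \eqref{eq:hj}, so (b) implies (a) by Lemma~\ref{lem:active}.
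\end{proof}

\section{Meditation about proving Theorem~\ref{thm:system} (ii)}\label{sec:med}

From now on, $(\cN,\kappa)$ is not passive. We append two species that take no part in $\cN$, and $n$ denotes the number of species including these two. This changes neither $K$ nor the failure of \eqref{eq:passive}.

Imagine a reaction that consumes the combination $\nu\in\Z^n$ of species and stores it in a large reservoir of chemical potential $\beta$. Its direction is dictated by the sign of $\ip\nu{\log x}-\beta$, but a catalyst can give it any speed. Accordingly, take a finite list of pairs $(\nu_j,\beta_j)\in\Z^n\times\R$, $j\in J$, with repetitions allowed, and let $\alpha_j(x)=\ip{\nu_j}{\log x}-\beta_j$. A \emph{gated system} is an equation of the form
\begin{equation}\label{eq:gated}
\dot x=f(x)-\sum_{j\in J}c_j\alpha_j(x)\nu_j,\qquad\dot q_j=c_j\alpha_j(x)\quad(j\in J)
\end{equation}
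on an open subset of an affine space
\[
\cA=\Big\{(x,q)\in\R^n\times\R^J~\Big|~x+\sum_jq_j\nu_j\in x_0+K\Big\}
\]
on which $x$ is positive. The \emph{gates} $c_j$ are smooth positive functions of $(x,q)$. We often use the coordinates $(m,q)$ on $\cA$, where $m=x+\sum_jq_j\nu_j$. Note that $\dot m=f(x)$.

\begin{theorem}\label{thm:gated}
For all $k$, $M$, and $\cU$, there is a gated system that realises $\cU$.
\end{theorem}

The difficulty is that no reservoir can serve as a lasting supply. Along a periodic solution, each $q_j$ returns to its initial value, so whatever was stored must flow back through the same reaction. Integration of \eqref{eq:gated} over a period gives
\begin{equation}\label{eq:work}
\int f(x)\,dt=0\quad\text{and}\quad\int\ip{\log x}{f(x)}\,dt=\sum_j\int c_j\alpha_j(x)^2\,dt.
\end{equation}
So $\cN$ must supply free energy without producing anything on balance. We first show that failure of passivity yields a closed curve along which it does so. The main step is that this one scalar surplus suffices to steer the system along the curve. The two extra species keep any three points of the curve off a line, which is what this step needs. Then we make the curve attracting, and finally we use it as a clock that drives the prescribed map.

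\section{Proof of Theorem~\ref{thm:gated} when $M$ is a point}\label{sec:point}

\begin{lemma}\label{lem:cycle}
There are $T>0$ and a smooth embedding $x^*$ of $\T=\R/T\Z$ into $\R^n_+$ such that, with $z=\log x^*$, the following hold.
\begin{enumerate}[(i)]
\item $\int_\T f(x^*)\,dt=0$ and $\int_\T\ip z{f(x^*)}\,dt>0$.
\item The vectors $f(x^*(t))$ span $K$.
\item No three distinct points of the curve $z$ are collinear.
\item Each function $\ip\nu{z(\cdot)}-\beta$ is identically zero or has finitely many zeros.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subseteq K\times\R$ be the convex cone generated by the vectors $\Psi(\zeta)=(f(e^\zeta),\ip\zeta{f(e^\zeta)})$, $\zeta\in\R^n$. If $(0,1)$ were not an interior point of $C$, some nonzero linear functional $(-p,\lambda)\in K\times\R$ would be nonpositive on $C$ and nonnegative at $(0,1)$. That is passivity. So $(0,1)$ is interior to $C$, and therefore to the cone generated by finitely many $\Psi(\zeta_i)$.

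The map $\Psi$ does not depend on the last two coordinates. By interpolation, there is a vector-valued trigonometric polynomial $\zeta(\vartheta)$ whose last two coordinates are $\cos\vartheta$ and $\sin\vartheta$ and for which $\Psi\circ\zeta$ takes all the values $\Psi(\zeta_i)$. The integrals $\int_0^{2\pi}\Psi(\zeta(\vartheta))\varrho(\vartheta)\,d\vartheta$, with $\varrho$ smooth, positive, and $2\pi$-periodic, form a convex cone whose closure contains all $\Psi(\zeta_i)$. A convex set in $K\times\R$ has the same interior as its closure, so one of these integrals equals $(0,1)$. Define the time $t$ by $dt=\varrho\,d\vartheta$, and let $z(t)=\zeta(\vartheta)$.

Then (i) holds, and (ii) holds because the $\Psi(\zeta_i)$ span $K\times\R$. The last two coordinates of $z$ run once around a circle with nonzero speed, so $z$ is an embedding and (iii) holds. Finally, (iv) is true of all trigonometric polynomials.
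\end{proof}

Let $g=f(x^*)-\dot x^*$. This is what the added reactions must remove for $x^*$ to be a solution. Since $\ip{\log x^*}{\dot x^*}$ is the derivative of a periodic function,
\[
\int_\T g\,dt=0\quad\text{and}\quad\int_\T\ip zg\,dt>0.
\]
Call $(\nu,\beta)\in\Z^n\times\R$ \emph{admissible} if $a(t)=\ip\nu{z(t)}-\beta$ takes both signs. Then $\int_\T ca\,dt=0$ for some smooth $c>0$.

\begin{lemma}\label{lem:decomp}
There are finitely many admissible pairs $(\nu_j,\beta_j)$, with the $\nu_j$ spanning $\R^n$, and smooth functions $c_j^*\colon\T\to\R_+$ such that, with $a_j=\ip{\nu_j}z-\beta_j$,
\[
g=\sum_jc_j^*a_j\nu_j\quad\text{and}\quad\int_\T c_j^*a_j\,dt=0\ \text{ for each }j.
\]
\end{lemma}
\begin{proof}
Let $E$ be the space of continuous functions $\T\to\R^n$ with integral zero, equipped with the maximum norm. Let $\mathcal C\subseteq E$ be the convex cone of all finite sums $\sum_jc_ja_j\nu_j$ over admissible pairs, with $c_j$ smooth and positive and $\int c_ja_j=0$ for each $j$.

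\emph{Step 1: the closure of $\mathcal C$ contains every $h\in E$ with $\int\ip zh\geq0$.} Suppose that such an $h$ is not in the closure. By the Hahn--Banach and Riesz Theorems, there is an $\R^n$-valued measure $\mu$ on $\T$ that is nonnegative on the closure of $\mathcal C$ and negative on $h$.

Let $\nu\in\Z^n$, and let $\psi_+$ and $\psi_-$ be smooth probability densities such that the minimum of $\ip\nu z$ on the support of $\psi_+$ exceeds its maximum on the support of $\psi_-$. Take $\beta$ strictly between these two numbers. Then $(\nu,\beta)$ is admissible, and $c=(\psi_+-\psi_-)/a$ is smooth and nonnegative, with $\int ca=0$. Adding a small positive function that satisfies the same integral condition, we see that $(\psi_+-\psi_-)\nu$ is in the closure of $\mathcal C$. Hence
\begin{equation}\label{eq:mono}
\int\psi_+\,\ip\nu{d\mu}\geq\int\psi_-\,\ip\nu{d\mu}.
\end{equation}

Fix $t_0\in\T$ and $\nu\in\Z^n$ with $\ip\nu{\dot z(t_0)}\neq0$. Then $\ip\nu z$ has neither a maximum nor a minimum at $t_0$. So \eqref{eq:mono} bounds $\int\psi\,\ip\nu{d\mu}$ from both sides, uniformly over the smooth probability densities $\psi$ supported near $t_0$. Thus $\ip\nu\mu$ has a bounded density near $t_0$. Such vectors $\nu$ span $\R^n$, and $t_0$ was arbitrary. Therefore $\mu$ has a bounded density $\chi\colon\T\to\R^n$.

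Let $s\neq t$ be Lebesgue points of $\chi$, and let $\psi_+$ and $\psi_-$ be mollifiers that concentrate at $s$ and $t$. By \eqref{eq:mono},
\[
\ip\nu{z(s)-z(t)}>0\quad\text{implies}\quad\ip\nu{\chi(s)-\chi(t)}\geq0
\]
for integer vectors $\nu$, and then by density for real ones. Hence $\chi(s)-\chi(t)=\lambda_{st}(z(s)-z(t))$ with some $\lambda_{st}\geq0$. Add these identities around three distinct Lebesgue points. By Lemma~\ref{lem:cycle}~(iii), the three factors must be equal. So $\lambda_{st}$ is a constant $\lambda\geq0$, and $\chi-\lambda z$ is almost everywhere constant. But then $\int\ip h\chi=\lambda\int\ip hz\geq0$, a contradiction.

\emph{Step 2: small errors can be absorbed.} Choose a basis of $\R^n$ that consists of integer vectors $\nu$ for which $\ip\nu z$ is nonconstant. For each of them, choose two different admissible pairs. Their functions are $a$ and $a'=a-\delta$, with a constant $\delta\neq0$, and $aa'\not\equiv0$. For a continuous scalar function $\psi$ with integral zero, put
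\[
c=\frac\psi\delta+\tau aa'^2,\qquad c'=-\frac\psi\delta-\tau a^2a',\qquad\text{where}\quad\tau=-\frac{\int\psi a}{\delta\int(aa')^2}.
\]
Then $ca+c'a'=\psi$ and $\int ca=\int c'a'=0$. Let $J_0$ be the set of these $2n$ pairs. Applying the formulae to the coordinates of $h\in E$ in the chosen basis, we obtain bounded linear maps $h\mapsto R_jh$ that preserve smoothness and satisfy
\[
h=\sum_{j\in J_0}(R_jh)a_j\nu_j\quad\text{and}\quad\int(R_jh)a_j=0.
\]

\emph{Step 3.} For $j\in J_0$, choose smooth $c_j^0>0$ with $\int c_j^0a_j=0$, so small that $h=g-\sum_{j\in J_0}c_j^0a_j\nu_j$ still satisfies $\int\ip zh>0$. By Step 1, there is an $\tilde h\in\mathcal C$ so close to $h$ that $c_j^0+R_j(h-\tilde h)>0$ for all $j\in J_0$. Then
\[
g=\tilde h+\sum_{j\in J_0}\big(c_j^0+R_j(h-\tilde h)\big)a_j\nu_j
\]
is the required representation.
\end{proof}

Put $q_j^*(t)=\int_0^tc_j^*a_j$ and $x_0=x^*(0)$. Then $(x^*,q^*)$ is a $T$-periodic solution of \eqref{eq:gated} with the time-dependent gates $c^*(t)$. Its image is an embedded circle $O\subseteq\cA$. The normal bundle of $O$ is orientable, hence trivial. So a neighbourhood of $O$ in $\cA$ has smooth coordinates $(\theta,\eta)$, with $\theta\in\T$ and $\eta$ in a ball, in which this solution is $t\mapsto(t,0)$.

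The next lemma settles the case where $M$ is a point. The feedback in its proof is the standard one given by a weighted controllability Gramian, see \cite{cheng}.

\begin{lemma}\label{lem:stab}
For each $\omega>0$, there are gates near $O$, with $c(\theta,0)=c^*(\theta)$, for which all nontrivial Floquet multipliers of $O$ have modulus at most $e^{-\omega T}$.
\end{lemma}
\begin{proof}
Regard $c$ as a control, and linearise \eqref{eq:gated} along the periodic solution:
\begin{equation}\label{eq:lin}
\delta\dot m=Df(x^*)\,\delta x,\qquad\delta\dot q_j=c_j^*D\alpha_j(x^*)\,\delta x+a_j\,\delta c_j,\qquad\delta x=\delta m-\sum_j\delta q_j\,\nu_j.
\end{equation}
Suppose that $(P,Q)\colon[t_0,\infty)\to K\times\R^J$ is smooth and that $\ip P{\delta m}+\ip Q{\delta q}$ is constant along every solution of \eqref{eq:lin}, for every continuous $\delta c$. We claim that $(P,Q)=0$.

Differentiate the constant, and note that at a given time $\delta m\in K$, $\delta q$, and $\delta c$ can take arbitrary values. The coefficient of $\delta c_j$ gives $Q_ja_j=0$, so $Q=0$ by Lemma~\ref{lem:cycle}~(iv). The coefficient of $\delta q_j$ now gives $\ip P{Df(x^*)\nu_j}=0$. As the $\nu_j$ span $\R^n$, we have $Df(x^*)^\top P=0$, and the coefficient of $\delta m$ gives $\dot P=0$. Hence $\ip P{f(x^*(t))}$ is constant. By Lemma~\ref{lem:cycle}~(i) and~(ii), $P=0$. This proves the claim.

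With $c=c^*(\theta)+w$, the equation for $\eta$ has the form
\[
\dot\eta=A(\theta)\eta+B(\theta)w+O(|\eta|^2+|w|^2).
\]
Along solutions of \eqref{eq:lin} we therefore have $\delta\dot\eta=A\,\delta\eta+B(\delta c-\dot c^*\delta\theta)$. If $\dot\zeta=-A^\top\zeta$ and $B^\top\zeta=0$ on some $[t_0,\infty)$ then $\ip\zeta{\delta\eta}$ is constant along all these solutions, and so $\zeta=0$ by the claim.

We may assume $\omega>\max\|A\|$. With the transition matrix $X(t,s)$ of $A$, define
\[
W(t)=\int_t^\infty e^{-2\omega(s-t)}X(t,s)B(s)B(s)^\top X(t,s)^\top\,ds.
\]
This matrix is smooth and $T$-periodic, and it is positive definite by the previous paragraph. Differentiation gives
\[
\dot W=2\omega W+AW+WA^\top-BB^\top.
\]
Take the feedback $w=-\frac12B(\theta)^\top W(\theta)^{-1}\eta$. The gates $c^*(\theta)+w$ are positive near $O$. The transverse variational equation is $\dot\eta=(A-\frac12BB^\top W^{-1})\eta$, and along it $V=\eta^\top W^{-1}\eta$ satisfies $\dot V=-2\omega V$. The bound on the multipliers follows.
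\end{proof}

\section{Proof of Theorem~\ref{thm:gated} for arbitrary $M$}\label{sec:general}

Smooth diffeomorphisms are dense among the $C^k$ ones, so we can fix a smooth $\varphi\in\cU$. The following lemma is proved in Appendix~\ref{app:isotopy}.

\begin{lemma}\label{lem:isotopy}
There is an embedding $M\subseteq\R^d$ with the following property. For each $\delta>0$, some compactly supported smooth isotopy of $\R^d$ leads from the identity to a diffeomorphism that equals $\varphi$ on $M$ and whose derivative has norm at most $\delta$ on the normal bundle of $M$.
\end{lemma}

Take the gated system of Lemma~\ref{lem:stab}, and regard its gates, as well as $\theta$ and $\eta$, as functions of $(m,q)$. Let $1\in J$, and choose a nondegenerate compact interval $I\subseteq(0,T)$ on which $a_1>0$. Run the isotopy of Lemma~\ref{lem:isotopy} during the time interval $I$. It is then generated by a smooth compactly supported vector field $u(\theta,\xi)$, $(\theta,\xi)\in\T\times\R^d$, that vanishes for $\theta\notin I$. For a large constant $\Lambda$, the smooth functions
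\[
\tilde c_i(\theta,\xi)=\Lambda c_1^*(\theta)+\frac{u_i(\theta,\xi)}{a_1(\theta)}\qquad(i=1,\ldots,d)
\]
are positive, where the quotient is taken to be zero for $\theta\notin I$.

Append $d$ copies of $(\nu_1,\beta_1)$ to the list of pairs, with new variables $\tilde q\in\R^d$. The quantity $m$ now includes the term $(\sum_i\tilde q_i)\nu_1$. For a parameter $\sigma>0$, define $\xi$ by
\[
\tilde q=\sigma\big(\xi+\Lambda q_1^*(\theta)\mathbf 1\big),
\]
and give the new pairs the gates $\sigma\tilde c_i$. In the coordinates $(m,q,\xi)$, the resulting gated system reads
\[
\dot m=f(x),\qquad\dot q_j=c_j(m,q)\alpha_j(x),\qquad\dot\xi=\tilde c(\theta,\xi)\alpha_1(x)-\Lambda c_1^*(\theta)a_1(\theta)\,\dot\theta\,\mathbf 1,
\]
where
\[
x=m-\sum_{j\in J}q_j\nu_j-\sigma\sum_{i=1}^d\big(\xi_i+\Lambda q_1^*(\theta)\big)\nu_1.
\]
This vector field is smooth in $\sigma$, also at $\sigma=0$. By Lemma~\ref{lem:persist}, it suffices to show that it realises $\cU$ for $\sigma=0$.

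For $\sigma=0$, the equations for $(m,q)$ are those of Lemma~\ref{lem:stab}. The set $\{\eta=0\}$ is invariant, and on it
\[
\dot\theta=1,\qquad\dot\xi=u(\theta,\xi).
\]
So the orbits through $\{\theta=0,\ \eta=0,\ \xi\in M\}$ form a compact invariant manifold $\cM$. The hypersurface $\theta=0$ cuts out a global cross-section, with return time $T$ and return map $\varphi$.

On $T\cM$, the backward growth rate is at most $b=T^{-1}\log\max(1,\max\|D\varphi^{-1}\|)$, which depends neither on $\omega$ nor on $\delta$. On the normal bundle, the linearised flow is block triangular, because $\{\eta=0\}$ is invariant. Its two diagonal blocks are $O(\delta^{t/T})$ and $O(e^{-\omega t})$. Hence it is $O(e^{-at})$ for each $a<\min(\omega,T^{-1}\log(1/\delta))$. If we choose $\omega$ large and $\delta$ small at the outset, $\cM$ is $k$-attracting. This proves Theorem~\ref{thm:gated}.

\section{Proof of Theorem~\ref{thm:system} (ii)}\label{sec:binding}

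We start from a gated system \eqref{eq:gated} that realises $\cU$, and turn it into a binding extension in four steps.

\medskip\noindent\emph{Step 1: finite reservoirs.}
The function
\[
h_j(x)=\frac{\alpha_j(x)}{x^{\nu_j^+}-e^{\beta_j}x^{\nu_j^-}}=e^{-\beta_j}x^{-\nu_j^-}\frac{\alpha_j(x)}{e^{\alpha_j(x)}-1}
\]
extends to a smooth positive function on $\R^n_+$. Introduce species $\mathsf B_j^\pm$ with concentrations $b_j^\pm=R\mp q_j$. As $R\to\infty$,
\[
\frac{c_jh_j}R\Big(b_j^+x^{\nu_j^+}-e^{\beta_j}b_j^-x^{\nu_j^-}\Big)\longrightarrow c_j\alpha_j,
\]
with all derivatives, uniformly on compact sets of $(x,q)$. By Lemma~\ref{lem:persist}, we can fix $R$ so large that the system with these modified rates realises $\cU$, with all $b_j^\pm$ positive on the invariant manifold.

We now change notation. The species introduced so far, including the $\mathsf B_j^\pm$, are called $\mathsf X_1,\mathsf X_2,\ldots$, and $x$ is the vector of all their concentrations. With the complexes $y_j^\pm=\nu_j^\pm+\mathsf B_j^\pm$ and with new gates $c_j$, the system has the form
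\begin{equation}\label{eq:finite}
\dot x=f(x)+\sum_jc_j(x)\big(x^{y_j^+}-e^{\beta_j}x^{y_j^-}\big)(y_j^--y_j^+)
\end{equation}
on a coset of $K+\spn\{y_j^--y_j^+\}$. Only the values of $c_j$ near the invariant manifold matter. So we may assume that $c_j$ is smooth and positive on a compact box $\Omega$ in the positive orthant, whose interior contains that manifold.

\medskip\noindent\emph{Step 2: the binding reactions.}
The following is done separately for each $j$, with new species each time, and we suppress the index $j$. Let $P=\sum P_\iota x^\iota$ and $Q=\sum Q_\iota x^\iota$ be polynomials with constant term $1$, each having positive coefficients for all monomials up to its degree. They will be chosen in Step 3, as will a number $\Gamma>0$. We introduce the following \emph{fast} reactions. Each has dissociation constant $1$ and the association constant indicated.
\begin{itemize}
\item A species $\mathsf E$ binds the molecules of $y^+$ one after another, forming a new species at each step and ending in $\mathsf C^+$. Along a second such chain it binds the molecules of $\nu^-$, ending in $\mathsf C^-$. If $\nu^-=0$ then $\mathsf C^-=\mathsf E$. All association constants are $1$.
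\item There is a species $\mathsf F_\iota$ for each monomial of $P$. For $\iota\neq0$, let $i$ be the first index with $\iota_i>0$. We add $\mathsf F_{\iota-e_i}+\mathsf X_i\rev\mathsf F_\iota$, with association constant $P_\iota/P_{\iota-e_i}$.
\item Species $\mathsf G_\iota$ and their reactions are built from $Q$ in the same way.
\item We add $\mathsf E+\mathsf F_0\rev\mathsf G_0$, with association constant $\Gamma$.
\end{itemize}
There is also one \emph{slow} reaction,
\[
\mathsf C^-+\mathsf B^-\rev\mathsf C^+.
\]
We refer to all species introduced in this step as \emph{carriers}. They fall into three families, belonging to $\mathsf E$, $\mathsf F$, and $\mathsf G$. All reactions conserve two sums for each $j$: the total amount of the families $\mathsf E$ and $\mathsf G$, and the total amount of the families $\mathsf F$ and $\mathsf G$.

Each carrier other than $\mathsf E$ and $\mathsf F_0$ is the product of exactly one fast association, from carriers constructed before it. So the carrier parts $\bar\gamma_l$ of the fast reaction vectors are linearly independent. By counting, they form a basis of the space on which all the conserved sums vanish.

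Let $Z$ be the matrix whose columns list the $\mathsf X$-molecules bound in each carrier. Consider the total amounts, free and bound, of the species $\mathsf X_i$. The fast reactions do not change them, and the $j$th slow dissociation changes them by $y_j^--y_j^+$. In particular, only the $j$th slow reaction changes the total of $\mathsf B_j^-$. So, if a linear combination of the added reaction vectors lies in $S$, its slow coefficients vanish. Its fast coefficients then vanish by the independence of the $\bar\gamma_l$. We have thus defined a binding extension.

\medskip\noindent\emph{Step 3: the fast equilibrium reproduces the gates.}
Freeze $x$, and let $\dot u=G(x,u)$ be the mass-action equation of the fast reactions for the carrier concentrations $u$. Restrict it to the affine space $\mathcal B$ on which all the conserved sums equal $1$.

Suppress $j$ again. If every fast reaction is in equilibrium then
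\begin{equation}\label{eq:C}
u_{\mathsf C^+}=u_{\mathsf E}x^{y^+}\quad\text{and}\quad u_{\mathsf C^-}b^-=u_{\mathsf E}x^{y^-},
\end{equation}
and the three families have the total amounts $u_{\mathsf E}H$, $u_{\mathsf F_0}P$, and $\Gamma u_{\mathsf E}u_{\mathsf F_0}Q$. Here $H(x)\geq1$ is a polynomial that depends only on the two chains. The conservation laws say that $u_{\mathsf E}H$ and $u_{\mathsf F_0}P$ have a common value $\varrho$, and that
\begin{equation}\label{eq:quad}
\varrho+\frac{\Gamma Q}{HP}\,\varrho^2=1.
\end{equation}
The unique positive root gives a positive equilibrium $\bar u(x)\in\mathcal B$, smooth in $x$. If $\phi_l>0$ is the common value there of the forward and the backward rate of the $l$th fast reaction, then
\[
D_uG(x,\bar u)=-\sum_l\phi_l\bar\gamma_l\bar\gamma_l^\top\diag(1/\bar u).
\]
On $\spn\{\bar\gamma_l\}$, this map is self-adjoint and negative definite for the scalar product given by $\diag(1/\bar u)$. So its eigenvalues there are negative.

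We claim that the functions $\Gamma Q/P$ are $C^{k+1}(\Omega)$-dense among the smooth positive functions. Indeed, approximate the logarithm of a given function by a polynomial. Write the latter as $\log\Gamma+\psi_+-\psi_-$, where $\psi_\pm$ have nonnegative coefficients and no constant term. Take for $Q$ and $P$ Taylor polynomials of high degree of $e^{\psi_+}$ and $e^{\psi_-}$, with tiny positive numbers in place of the vanishing coefficients.

Choose a constant $\Lambda>\max_\Omega cH$, and put $\varrho_0=cH/\Lambda$. Choose $\Gamma Q/P$ close to the positive function $H(1-\varrho_0)/\varrho_0^2$. By \eqref{eq:quad}, $\varrho$ is then close to $\varrho_0$, so $\Lambda\bar u_{\mathsf E}=\Lambda\varrho/H$ is close to $c$ in $C^{k+1}(\Omega)$. By Lemma~\ref{lem:persist}, we can fix all these data such that \eqref{eq:finite} still realises $\cU$ when each $c_j$ is replaced by $\Lambda_j\bar u_{\mathsf E_j}$.

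\medskip\noindent\emph{Step 4: the rate constants.}
Let $\varepsilon>0$. Multiply the constants of the associations $\mathsf E+\mathsf F_0\to\mathsf G_0$ by $\varepsilon^{-3}$, and all other constants of the fast reactions by $\varepsilon^{-2}$. Give the $j$th slow dissociation the rate constant $\Lambda_j/\varepsilon$, and its reverse the rate constant $\Lambda_je^{\beta_j}/\varepsilon$.

Write the carrier concentrations as $\varepsilon u$, and let $s=x+\varepsilon Zu$ be the vector of totals. The mass-action equation of the extension is then exactly
\begin{align*}
\dot s&=f(x)+\sum_j\Lambda_j\big(u_{\mathsf C_j^+}-e^{\beta_j}u_{\mathsf C_j^-}b_j^-\big)(y_j^--y_j^+),\\
\varepsilon^2\dot u&=G(x,u)+\varepsilon\sum_j\Lambda_j\big(u_{\mathsf C_j^+}-e^{\beta_j}u_{\mathsf C_j^-}b_j^-\big)(\mathsf C_j^--\mathsf C_j^+),
\end{align*}
with $x=s-\varepsilon Zu$. Let $s$ range over the coset that belongs to \eqref{eq:finite}, and let $u$ range over $\mathcal B$. By Step 2, this describes a coset of the kinetic subspace $K\oplus S'$ of the extension.

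By \eqref{eq:C}, setting $\varepsilon=0$ and $u=\bar u(s)$ turns the first equation into \eqref{eq:finite} with the gates $\Lambda_j\bar u_{\mathsf E_j}$. By Step 3 and Lemma~\ref{lem:singular}, the extension realises $\cU$ for all small $\varepsilon>0$. The invariant manifold is close to a compact part of the graph of $\bar u$ over the interior of $\Omega$, so all concentrations on it are positive.

The proof of Theorem~\ref{thm:system} is complete, and with it the proofs of Theorem~\ref{thm:network} and Corollary~\ref{cor:wr}.

\appendix

\section{Two tools from invariant manifold theory}

\begin{lemma}\label{lem:persist}
Suppose that a vector field of class $C^{k+1}$ realises $\cU$ on $\cM$. Then every vector field that is sufficiently $C^{k+1}$-close to it on a neighbourhood of $\cM$ realises $\cU$, on a manifold close to $\cM$.
\end{lemma}
\begin{proof}
By the persistence theorem for normally hyperbolic manifolds (see \cite{fen71} and \cite[Theorem 4.1]{hps}), the perturbed field has an invariant $C^k$ manifold that is $C^k$-close to $\cM$. It is again $k$-attracting, because the defining estimates follow, with slightly changed exponents, from strict inequalities at one large time. The same hypersurface cuts out a global cross-section, and the ambient return maps are $C^k$-close. So the new return map is $C^k$ conjugate to a map that is $C^k$-close to the old one. It remains to recall that $\cU$ is open.
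\end{proof}

\begin{lemma}\label{lem:singular}
Consider a system $\dot s=F(s,u,\varepsilon)$, $\varepsilon^2\dot u=G(s,u,\varepsilon)$, with $F$ and $G$ smooth. Suppose that $G(s,\bar u(s),0)=0$ for a smooth function $\bar u$, and that all eigenvalues of $D_uG(s,\bar u(s),0)$ have negative real part. If $\dot s=F(s,\bar u(s),0)$ realises $\cU$ on $\cM$ then, for small $\varepsilon>0$, the full system realises $\cU$ on a manifold close to the graph of $\bar u$ over $\cM$.
\end{lemma}
\begin{proof}
Apply Fenichel's theorem \cite[Theorem 9.1]{fen79} in the time $t/\varepsilon^2$. Over a compact neighbourhood of $\cM$, it provides a locally invariant manifold $u=U(s,\varepsilon)$, with $U$ of class $C^{k+2}$ and $U(\cdot,0)=\bar u$. In the time $t$, the directions normal to this manifold contract at a rate of at least a constant times $\varepsilon^{-2}$.

On this manifold, the equation is $\dot s=F(s,U(s,\varepsilon),\varepsilon)$, which realises $\cU$ for small $\varepsilon$ by Lemma~\ref{lem:persist}. On the full normal bundle of the resulting invariant manifold, the linearised flow is block triangular, and the additional block contracts at the above rate. So the manifold is $k$-attracting for the full system as well.
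\end{proof}

\section{Proof of Lemma~\ref{lem:isotopy}}\label{app:isotopy}

Embed $M$ in some $\R^l$, and identify it with $M\times\{0\}\subseteq\R^d$, where $d=2l$. For $0\leq\tau\leq\pi/2$, consider the map
\[
M\ni p\longmapsto\big(p\cos^2\tau+\varphi(p)\sin^2\tau,\ (\varphi(p)-p)\cos\tau\sin\tau\big).
\]
It is the embedding $p\mapsto(p\cos\tau,\varphi(p)\sin\tau)$ followed by a rotation. It equals the inclusion for $\tau=0$, and it equals $\varphi$ for $\tau=\pi/2$. By the Isotopy Extension Theorem \cite[Chapter 8]{hirsch}, this family extends to a compactly supported isotopy of $\R^d$.

Let $\operatorname{pr}$ be the nearest-point projection onto $M$, and take a compactly supported smooth vector field that equals $\operatorname{pr}(\xi)-\xi$ near $M$. Its time-$t$ map fixes $M$ pointwise and multiplies normal vectors by $e^{-t}$. Composing the isotopy with this flow, run for a sufficiently long time, proves the lemma.

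\section{The digraph of the implications}

\begin{center}
\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
\node (a) at (0,0) {L\ref{lem:cycle}};
\node (b) at (1.8,0) {L\ref{lem:decomp}};
\node (c) at (3.6,0) {L\ref{lem:stab}};
\node (d) at (5.4,0) {T\ref{thm:gated}};
\node (e) at (7.4,0) {T\ref{thm:system}};
\node (f) at (9.4,0) {T\ref{thm:network}};
\node (g) at (11.4,0) {C\ref{cor:wr}};
\node (h) at (3.6,1.3) {L\ref{lem:isotopy}};
\node (i) at (5.4,1.3) {L\ref{lem:persist}};
\node (j) at (7.4,1.3) {L\ref{lem:singular}};
\node (k) at (7.4,-1.3) {L\ref{lem:simplicial}};
\node (l) at (9.4,-1.3) {L\ref{lem:active}};
\node (m) at (9.4,1.3) {L\ref{lem:balanced}};
\node (n) at (11.4,1.3) {T\ref{thm:boros}};
\foreach \x/\y in {a/b,b/c,c/d,d/e,e/f,f/g,h/d,i/d,i/j,i/e,j/e,k/l,l/f,l/g,m/f,n/f,n/g}
  \draw[->] (\x) -- (\y);
\end{tikzpicture}
\end{center}

\end{document}
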